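\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{The Diameter of Trees Grown by\\ Undirected Random Surfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study trees in which each new vertex joins the endpoint of a simple random walk that starts at a uniformly random vertex and may follow links in either direction. For every walk length distribution with an exponential moment, we prove that there is a constant $c>0$ such that the height is almost surely asymptotic to $c\log n$ and the diameter to $2c\log n$. This covers the random friend tree, the $k$-step friend trees for all $k$, and attachment by undirected PageRank. For arbitrary walk lengths and any number of links per vertex, the diameter is eventually less than $7.2\log n$.
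\end{abstract}

\section{Introduction}

A newcomer to a large network cannot see all of it. Many models of the Webgraph and of social networks therefore let the newcomer pick a vertex at random, explore from there, and link to what it finds. A basic question about such a model is whether it is a \emph{small world}, and if so, how small.

In the random-surfer model of Blum, Chan and Rwebangira~\cite{BCR}, the exploration is a random walk of geometric length along out-links. This is equivalent to attachment by PageRank~\cite{CM}. Mehrabian and Wormald~\cite{MW} proved that the diameter is at most logarithmic. For trees they found the asymptotic height and diameter when the parameter of the geometric distribution is at least $p_0\approx0.206$, and they suggested studying general walk lengths. Banerjee, Bhamidi and Huang~\cite{BBH} determined the height for general walk lengths, and found a phase transition caused by condensation at the root. Mehrabian~\cite{Meh} obtained logarithmic upper bounds for many other growing networks.

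The exact results just mentioned rely on the direction of the links. A directed surfer on a tree only moves towards the root, so depths behave like a reflected branching random walk. In a social network, however, links can be followed both ways. The undirected model was introduced by Saram\"aki and Kaski~\cite{SK} as a local mechanism for preferential attachment. Cannings and Jordan~\cite{CJ} showed that it can behave quite differently from preferential attachment. Its analysis is hampered by the fact that the attraction of a vertex depends on the degrees of other vertices, whose evolution depends on vertices further away still; see~\cite{HKRZ,KR}.

The closest earlier result concerns walks of one step, which generate the \emph{random friend tree}. Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi~\cite[Theorem~4.2]{RFT} proved that almost surely its diameter satisfies
\[
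1\le\liminf_{n\to\infty}\frac{\diam}{\log n}\le\limsup_{n\to\infty}\frac{\diam}{\log n}\le 4e\:.
\]
They point out that the dependence becomes stronger for longer walks, which they do not treat. We prove that the ratio converges almost surely to a deterministic positive constant, for this tree and for every other walk length distribution with an exponential moment. The proof gives bounds on the constant, but not a formula for it.

\subsection{Our approach and organization of the paper}

The usual way to find the height of a growing tree is to embed it in a branching process~\cite{BD,Pittel}. In continuous time, a path that reaches depth $aT$ by time $T$ can be followed by an independent copy of itself, and this yields the limit. Here subtrees are not independent. Surfers keep crossing the edge above a subtree, and excluding them for time $T$ costs a factor exponential in $T$. That is enough to change the constant. We must instead show that anything the tree achieves in time $T$ can be repeated, in arbitrary surroundings, at a cost $e^{o(T)}$.

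Our starting point is that, by reversibility, surfers cross each edge at a bounded rate. After that the proof depends on parity.

If the walk length can be even, the main idea is that a fast path \emph{shields} its own tip. The vertices it leaves behind acquire large degrees, and we show that outside influence is superexponentially unlikely to pass through many of them. So the surroundings matter only during a short initial period. For that period, a small star which is kept from growing can imitate any surroundings.

If the walk length is always odd, then leaves may almost never get children, and the preceding argument does not produce enough places from which to restart. In this case we use vertices whose neighbours are nearly all leaves. We show that they persist, and that each of their branches eventually evolves autonomously.

Section~\ref{sec:def} states the results, and Section~\ref{sec:upper} proves the general upper bound. Section~\ref{sec:transform} gives a local construction of the tree and reduces the main theorems to one proposition. This is proved in Sections~\ref{sec:even} and~\ref{sec:odd} for the two parity cases. Section~\ref{sec:conclude} lists open problems. Two technical lemmas are proved in the appendix.

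\section{Definitions and main results}\label{sec:def}

Throughout, $L$ is a random variable with values in $\{0,1,2,\dots\}$, and logarithms are natural.

\begin{definition}[Undirected surfer model]
Let $d$ be a positive integer. The graph $G_2$ has two vertices joined by $d$ parallel edges. To obtain $G_{n+1}$ from $G_n$, add a vertex and choose its $d$ neighbours independently, as follows. A \emph{surfer} starts at a uniformly random vertex of $G_n$ and performs a simple random walk on $G_n$, whose length is a fresh copy of $L$. The last vertex of the walk is chosen. When $d=1$ the graph is a tree, which we denote by $\cT_n$.
\end{definition}

The choice $L=0$ gives the random recursive tree, and $L=k$ gives the $k$-step friend tree of~\cite{RFT}. The choice $L\in\{0,1\}$ is isotropic redirection~\cite{KR}. If $\PP[L=j]=p(1-p)^j$, then the last vertex of the walk has the PageRank distribution of the undirected graph, by the calculation in~\cite{CM}. This is the model of~\cite{BCR,MW} with directions ignored.

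The \emph{parent} of a new vertex is its first chosen neighbour. The two initial vertices have depth $0$. We regard each as the parent of the other, but neither as a child or descendant of the other. The \emph{subtree} of $v$ consists of $v$ and its descendants, and is rooted at $v$. The \emph{height} is the largest depth.

For $p\in[0,1]$ define
\[
c_U(p)=\min_{\theta>2-p}\frac{\theta}{\log(\theta-1+p)}\:.
\]
This function decreases from $c_U(0)=3.591\ldots$ to $c_U(1)=e$. Our first result needs no assumption on $L$.

\begin{theorem}\label{thm:upper}
Let $d\ge1$, let $L$ be arbitrary, and put $p=\PP[L=0]$. Almost surely,
\[
\limsup_{n\to\infty}\frac{\diam(G_n)}{\log n}\le 2c_U(p)<7.2\:.
\]
\end{theorem}

Our main results are the next two theorems.

\begin{theorem}\label{thm:height}
Suppose that $\EE e^{\gamma L}<\infty$ for some $\gamma>0$, and put $p=\PP[L=0]$. There is a constant $c$, depending only on the law of $L$ and satisfying
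\[
\max\{ep,\ \EE2^{-L}\}\le c\le c_U(p)\:,
\]
such that almost surely the height of $\cT_n$ is $(c+o(1))\log n$. Moreover, almost surely the subtree of every vertex that ever has a child has height $(c+o(1))\log n$.
\end{theorem}

\begin{theorem}\label{thm:diam}
Under the same assumption and with the same constant, $\diam(\cT_n)=(2c+o(1))\log n$ almost surely.
\end{theorem}

\begin{corollary}
The ratio $\diam(\cT_n)/\log n$ converges almost surely to a constant in $(0,7.2)$ for the $k$-step friend tree with any $k\ge1$, and for attachment by undirected PageRank with any $p\in(0,1]$.
\end{corollary}

Every finite tree with at least one edge occurs as some $\cT_n$ with positive probability. So the same limits hold if the process starts from any such tree.

We write $D_v$ for the current degree of $v$. We write $(X_j)$ for a simple random walk on the current graph, independent of $L$, and $\PP_v$ for its law when started at $v$. The \emph{drift} of a quantity is its conditional expected rate of change.

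\section{Upper bound for the general model}\label{sec:upper}

From now on we work in continuous time, with new vertices arriving at a rate equal to the current number of vertices. This number is a Yule process, so its logarithm at time $t$ is almost surely asymptotic to $t$. It therefore suffices to prove all results with $t$ in place of $\log n$. Let $H(t)$ be the height, at time $t$, of the spanning tree formed by the edges to parents.

A vertex $v$ acquires children at rate $r_v=\sum_u\PP_u[X_L=v]$. Reversibility gives $D_u\PP_u[X_j=v]=D_v\PP_v[X_j=u]$, and hence
\begin{equation}\label{eq:rate}
r_v=D_v\,\EE_v\big[1/D_{X_L}\big]\:.
\end{equation}
In particular $r_v\le D_v$. For PageRank on undirected graphs, this bound by the degree appears in~\cite{HHL}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All degrees are at least $d$, so \eqref{eq:rate} gives $r_v\le R_v:=p+(1-p)D_v/d$. The drift of $D_v$ is $dr_v$. Thus $R_v$ equals $1$ at the birth of $v$ and has drift at most $(1-p)R_v$. Given the past at that birth, the expected value of $r_v$ at age $s$ is therefore at most $e^{(1-p)s}$.

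Write $b_v$ for the birth time of $v$. For $\theta>2-p$, the sum of $e^{-\theta(b_x-b_v)}$ over the children $x$ of $v$ has conditional expectation at most $1/(\theta-1+p)$. Iterating over $k$ generations gives
\[
\PP[H(t)\ge k]\le 2e^{\theta t}(\theta-1+p)^{-k}\:.
\]
By the Borel--Cantelli lemma at integer times, $\limsup H(t)/t\le c_U(p)$ almost surely. The diameter is at most $2H(t)+1$.
\end{proof}

\section{A local construction of the tree model}\label{sec:transform}

For the rest of the paper $d=1$ and $L$ has an exponential moment. Put
\[
\mu=\EE L\:,\qquad \kappa=\EE2^{-L}\:,\qquad N_0=\lceil\mu\rceil+2\:.
\]
We may think of each vertex as launching surfers at rate $1$. The degree measure is stationary for the walk, so for every directed edge $xy$ and every $j\ge1$,
\begin{equation}\label{eq:flow}
\sum_v D_v\,\PP_v[X_{j-1}=x,\ X_j=y]=1\:.
\end{equation}
Consequently, surfers that cross $xy$ are launched at total rate at most $\mu$, whatever the tree looks like.

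Formula \eqref{eq:rate} lets us reverse the walks, so that each vertex generates its own children. Give each of the two ends of every edge a Poisson clock of rate $1$. When an end at a vertex $v$ rings, a \emph{potential} child of $v$ is created, and the potential edge leading to it gets two clocks of its own. Each ring is marked with a copy of $L$, and with independent uniform priorities $\pi_j(e)$ for all $j\ge1$ and all existing edges $e$.

The initial edge is \emph{real}. A ring at an end of a real edge is called a \emph{query}. A query performs a walk from $v$, whose $j$th step follows the real edge of least priority $\pi_j$ at the current vertex. It is \emph{accepted} if step $L+1$ leads from a vertex to its parent. A new edge is real if and only if it was created by an accepted query.

Vertex $v$ issues queries at rate $D_v$, and each is accepted with probability $\EE_v[1/D_{X_L}]$. By \eqref{eq:rate}, the real edges evolve as the surfer tree. We may restart this construction from the real tree at any stopping time. When doing so we may also let any edge play the role of the initial edge, since the rates do not depend on the orientation.

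The \emph{private randomness} of a subtree consists of the clocks at its vertices and at their potential descendants, together with their marks. Disjoint subtrees have independent private randomness. A \emph{private event} is one determined by this randomness. A \emph{cherry} is a subtree with exactly two vertices.

\begin{lemma}\label{lem:basic}
Statements (a)--(c) hold for any subtree $S$, whatever the rest of the tree is.
\begin{enumerate}
\item[(a)] If $S$ has $N$ vertices, then it gains vertices at a rate between $N-\mu$ and $2N$.
\item[(b)] If $S$ has an edge, then its height increases at rate at least $\kappa$.
\item[(c)] If $S$ has an edge and $S'$ is obtained from $S$ by successively adding leaves, then there is a private event on which $S$ becomes $S'$ after one time unit. Its probability is positive and depends only on $S$ and $S'$.
\item[(d)] Almost surely, at some time there are two disjoint subtrees that each have an edge.
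\end{enumerate}
\end{lemma}

\begin{proof}
(a) Surfers are launched in $S$ at rate $N$, and those that leave $S$ have rate at most $\mu$. The upper bound follows from $r_v\le D_v$.

(b) Let $u$ be the parent of a deepest vertex of $S$, so that all children of $u$ are leaves. Consider surfers of odd length launched at $u$, and surfers of even length launched at a fixed child of $u$. Each step from $u$ avoids its parent with probability at least $1/2$. A surfer that always avoids it ends at a child of $u$. Such surfers have total rate at least $\kappa$.

(c) Every vertex of $S$ lies on an edge of $S$. With positive probability, a query from that vertex moves back and forth on this edge for $L$ steps and then steps to a parent. Prescribe the required sequence of such queries, and no other rings.

(d) Every increase of the height beyond $1$ creates a cherry, so by (b) cherries appear at arbitrarily late times. By (c), each has a fixed positive probability of growing two disjoint cherries within one time unit. Apply the conditional Borel--Cantelli lemma.
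\end{proof}

Define
\[
c=\operatorname{ess\,sup}\ \limsup_{t\to\infty}H(t)/t\:.
\]
We have $\kappa\le c\le c_U(p)$ by Lemma~\ref{lem:basic}(b) and Section~\ref{sec:upper}. The surfers of length zero generate, from an initial vertex, a random recursive tree growing at rate $p$. A random recursive tree with $n$ vertices almost surely has height $(e+o(1))\log n$~\cite{Pittel}, so $c\ge ep$.

The following proposition says that the best speed ever attained can be reproduced anywhere.

\begin{proposition}\label{prop:key}
Let $0<2\eps<a<c$ and $\eps<1$. There are arbitrarily large $T$ with the following property. Start from any finite tree and any vertex whose subtree has at least $N_0$ vertices. Then with probability at least $1-\eps$, this subtree has height at least $(a-\eps)T$ at time $(1+7\eps)T$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:height} and~\ref{thm:diam}]
The upper bounds hold by the definition of $c$. Let $v$ be a vertex that has a child. By Lemma~\ref{lem:basic}(b), its subtree eventually has $N_0$ vertices. Place a marker on $v$ at that time, and divide the future into periods of length $(1+7\eps)T$.

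A period is a success if, at its end, the subtree of the marked vertex has height at least $k=\lceil(a-\eps)T\rceil$. After a success, move the marker $k-N_0$ levels down along a deepest path. Otherwise leave it in place. The marked subtree always has at least $N_0$ vertices, so each period succeeds with conditional probability at least $1-\eps$. By the strong law of large numbers, the height $H_v(t)$ of the subtree of $v$ almost surely satisfies
\[
\liminf_{t\to\infty}\frac{H_v(t)}{t}\ge\frac{(1-\eps)(a-\eps-N_0/T)}{1+7\eps}\:.
\]
Letting $T\to\infty$, $\eps\to0$ and $a\to c$ proves Theorem~\ref{thm:height}. Applying it to the two subtrees in Lemma~\ref{lem:basic}(d) proves Theorem~\ref{thm:diam}.
\end{proof}

Both cases of Proposition~\ref{prop:key} use the following observation to choose $T$.

\begin{lemma}\label{lem:BC}
Let $F$ be a nondecreasing random process, and let $a>0$ satisfy $\PP[\limsup F(t)/t>a]>0$. Then $\PP[F(T)\ge aT]\ge(\log T)^{-2}$ for arbitrarily large $T$.
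\end{lemma}

\begin{proof}
Otherwise, for each $b>1$, the Borel--Cantelli lemma shows that almost surely $F(b^j)<ab^j$ for all large integers $j$. By monotonicity $\limsup F(t)/t\le ab$. Let $b\to1$.
\end{proof}

\section{Walks whose length can be even}\label{sec:even}

Here we prove Proposition~\ref{prop:key} when $\PP[L\text{ is even}]>0$. We need three lemmas. The first bounds the spread of outside influence, the second imitates arbitrary surroundings, and the third supplies many places to start from.

Fix a vertex $w$ whose subtree at time $0$ is $S$, and let $e_0$ be the edge to its parent. Using only the private randomness of $S$, we classify potential edges as \emph{sure}, \emph{doubtful} or \emph{void}. This resembles the bounding chains used in perfect sampling~\cite{Huber}. The edges of $S$ and $e_0$ are sure, and new edges are classified as follows.
\begin{itemize}
\item A ring at an end of a void edge creates a void edge. A ring at an end of a doubtful edge creates a doubtful edge.
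\item For a ring at an end of a sure edge, perform the $L+1$ steps of its walk as though all sure and doubtful edges were real. If the walk takes a doubtful edge, or takes $e_0$ in one of its first $L$ steps, stop and declare the new edge doubtful. Otherwise the new edge is sure if the query is accepted, and void if it is not.
\end{itemize}
By induction on the rings, sure edges are real and void edges are not, whatever happens outside the subtree. Indeed, a sure edge of least priority among the sure and doubtful edges at a vertex also has least priority among the real ones. The sure edges other than $e_0$ form a tree rooted at $w$, called the \emph{sure tree}.

The next lemma is a finite speed of propagation estimate, of the kind familiar for interacting particle systems~\cite{Liggett}. Its key feature is that $C_1$ does not depend on $W$, so that large degrees make the speed arbitrarily small.

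\begin{lemma}\label{lem:shield}
There is a constant $C_1$ such that for every $W>1$ there is an integer $\Delta$ with the following property. Suppose that $z\in S$ has at least $m$ proper ancestors in $S$ of degree at least $\Delta$. Then the probability that by time $t$ a doubtful edge is attached to $z$, or to a potential descendant of $z$, is at most $e^{C_1t}W^{-m}$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $C_1:=2+\sum_{j\ge0}\PP[L\ge j](1+\eta)^j$ is finite, and put $\Delta=\lceil W/\eta\rceil$. An edge of the path from $w$ to $z$ is a \emph{gate} if its upper endpoint has degree at least $\Delta$ at time $0$. Let $\lambda(v)$ be the number of gates between $w$ and a potential vertex $v$. Both endpoints of a doubtful edge $e$ have the same value of $\lambda$, which we call $\lambda(e)$. Put
\[
\Psi=1+\sum_{e\text{ doubtful}}W^{\lambda(e)}\:,
\]
where the term $1$ accounts for $e_0$. Rings at the ends of doubtful edges contribute at most $2\Psi$ to the drift of $\Psi$.

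Let $A$ be the tree of all sure edges, including $e_0$, and write $D^A$ and $\EE^A$ for degrees and random walk expectations in $A$. Let $e$ be either $e_0$ or a doubtful edge attached to $A$. Consider the rings at sure ends whose walks follow a given path $x_0,\dots,x_j$ in $A$ and are then stopped by taking $e$. Their rate is at most
\[
\PP[L\ge j]\;D^A_{x_0}\prod_{i=0}^{j}\frac1{D^A_{x_i}}=\PP[L\ge j]\prod_{i=1}^{j}\frac1{D^A_{x_i}}\:.
\]
The last product is the probability that the walk on $A$ started at $x_j$ follows the reversed path. Each such ring adds $W^{\lambda(x_0)}$ to $\Psi$. So if $e$ is attached at $x$, the rings stopped by $e$ contribute at most
\[
\sum_{j\ge0}\PP[L\ge j]\;\EE^A_x\big[W^{\lambda(X_j)}\big]
\]
to the drift.

At each step, $\lambda(X_j)$ increases by at most $1$, and does so with probability at most $1/\Delta$. Therefore $\EE^A_x[W^{\lambda(X_j)}]\le W^{\lambda(x)}(1+\eta)^j$. Summing over $e$ shows that the drift of $\Psi$ is at most $C_1\Psi$, whence $\EE\Psi(t)\le e^{C_1t}$. The event in the lemma implies $\Psi(t)\ge W^m$.
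\end{proof}

Now suppose that $w$ is a leaf at time $0$, and let $S_K$ be its subtree at time $K$. A query from this subtree is \emph{external} if it takes $e_0$ in one of its first $L$ steps, and \emph{internal} otherwise.

We compare arbitrary surroundings with special ones. An \emph{$\ell$-star} is a subtree whose root $u$ has $\ell+1$ children, all leaves, one of which is designated as $w$. Write $\EE^\ell$ for expectation in this setting. Let $\mathcal C$ be the event that during $[0,K]$:
\begin{itemize}
\item no clock at $u$ or at its $\ell$ other children rings; and
\item every external query from the subtree of $w$, after first reaching $u$, stays on $u$ and these $\ell$ leaves up to step $L$, and is accepted.
\end{itemize}
This is a private event of the $\ell$-star, and on it $S_K$ is determined by the private randomness of the $\ell$-star. While the first condition holds, an external query with $L=j$ meets the second with probability at least
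\[
\beta_j=\frac1{\ell+2}\Big(\frac{\ell}{\ell+2}\Big)^{j}\:.
\]
For $q>0$ put $\Gamma=\sum_j j\,\PP[L=j]\,\beta_j^{-q}$. Since $L$ has an exponential moment, $\Gamma$ is finite when $\ell$ is large enough in terms of $q$.

\begin{lemma}\label{lem:imitate}
Let $w$ be a leaf of any finite tree. For every function $g$ from rooted trees to $[0,1]$ and every $x>0$,
\[
\EE\,g(S_K)\le e^{x+(2\ell+2+\mu)K}\,\EE^\ell\big[g(S_K);\mathcal C\big]+e^{\Gamma K-qx}\:.
\]
\end{lemma}

\begin{proof}
Let $\rho_v$ be the rate of accepted internal queries from $v$, and let $\sigma_{v,j}$ be the rate of external queries from $v$ with $L=j$. These rates depend only on the current subtree of $w$. By \eqref{eq:flow},
\begin{equation}\label{eq:external}
\sum_v\sigma_{v,j}\le j\,\PP[L=j]\:.
\end{equation}

A \emph{history} records the times and places of the births in the subtree during $[0,K]$. It also records which births came from external queries, and the lengths $j_1,\dots,j_r$ of those queries. Given a history, multiply together the rates $\rho_v$ or $\sigma_{v,j}$ of its births, each evaluated just before the birth. Let $F$ be this product times $\exp(-\int_0^K\sum_v\rho_v\,dt)$.

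In arbitrary surroundings, given the history so far, internal births occur at the rates $\rho_v$ and external ones at rates at most $\sigma_{v,j}$. So the probability density of a history is at most $F$.

In the $\ell$-star, the clocks that $\mathcal C$ requires to be silent have total rate $2\ell+2$. External queries have total rate at most $\mu$, by \eqref{eq:external}. So the density with which the same history occurs together with $\mathcal C$ is at least
\[
F\,e^{-(2\ell+2+\mu)K}\prod_{i=1}^r\beta_{j_i}\:.
\]
Thus the histories with $\prod_i\beta_{j_i}^{-1}\le e^x$ contribute at most the first term of the asserted bound.

Finally, regard $\prod_i\beta_{j_i}^{-q}$ as a process in time. By \eqref{eq:external} its drift is at most $\Gamma$ times its value, so its mean at time $K$ is at most $e^{\Gamma K}$. By Markov's inequality, the remaining histories have probability at most $e^{\Gamma K-qx}$.
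\end{proof}

Our third lemma is the only place where parity is used in this section. Its proof is in the appendix.

\begin{lemma}\label{lem:supply}
Suppose that $\PP[L\text{ is even}]>0$. There is a constant $\kappa_1>0$ such that a subtree with $N$ vertices contains at least $\kappa_1N$ cherries two time units later, with probability $1-o(1)$ as $N\to\infty$. This holds uniformly over the subtree and its surroundings.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key} when $L$ can be even]
We choose constants in the following order. Let $q=3/\eps$, and take $\ell\ge1$ such that $\Gamma<\infty$. Take $\delta\in(0,\eps]$ with $\delta(2\ell+2+\mu)\le\eps$ and $\delta\Gamma\le1$. For large $T$ put
\[
K=\delta T\:,\qquad m=\lfloor\eps K/2\rfloor\:,\qquad k=\lceil(a-\eps)T\rceil\:,
\]
and note that $m\le k$. Fix $W$ such that $e^{K+C_1T}W^{-m/4}\le e^{-2T}$ for all large $T$, and let $\Delta$ be given by Lemma~\ref{lem:shield}. By Lemma~\ref{lem:BC}, we may take $T$ arbitrarily large with
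\begin{equation}\label{eq:goodT}
\PP[H(T)\ge aT]\ge(\log T)^{-2}\:.
\end{equation}

For an integer $s\in[0,T]$, let $g_s(S)$ be the probability that the sure tree started from $S$ has height at least $k$ at time $T-s$. Put $\phi_s=\EE^\ell[g_s(S_K);\mathcal C]$.

Call a vertex $w$ that is a leaf at time $0$ \emph{$s$-fast} if the following holds. By time $K/2$ it has a descendant $z$ that is $m$ levels below it, and by time $K+T-s$ the subtree of $z$ contains a vertex $k$ levels below $w$.

\begin{claim}
In any surroundings, $\PP[w\text{ is $s$-fast}]\le e^{2\eps T}\phi_s+3e^{-2T}$.
\end{claim}

To prove the claim, note that by Lemma~\ref{lem:basic}(a) the expected number of candidates for $z$ at time $K/2$ is at most $e^K$. Fix one. Among its $m$ proper ancestors in the subtree of $w$, form $\lfloor m/2\rfloor$ disjoint adjacent pairs. A pair is \emph{light} while both its degrees are less than $\Delta$. A light pair acquires children at rate at least $\EE\Delta^{-L}$, since a surfer launched in the pair may never leave it. It can acquire at most $2\Delta$ children while it is light.

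Suppose that fewer than $m/4$ of the ancestors have degree at least $\Delta$ at time $K$. Then at least $m/5$ pairs were light throughout $[K/2,K]$, and yet there were at most $\Delta m$ births at light pairs. The probability of this is at most that of a Poisson variable with mean $mK\,\EE\Delta^{-L}/10$ being at most $\Delta m$, which is $e^{-\Omega(T^2)}$. So, except with probability $e^{-2T}$, every candidate has at least $m/4$ such ancestors at time $K$.

Now start the sure tree from $S_K$ at time $K$. By Lemma~\ref{lem:shield} and the choice of $W$, except with a further probability $e^{-2T}$, no doubtful edge appears in the subtree of any candidate during the next $T-s$ time units. In that case all real edges in these subtrees are sure. Hence
\[
\PP[w\text{ is $s$-fast}]\le\EE\,g_s(S_K)+2e^{-2T}\:.
\]
Lemma~\ref{lem:imitate} with $x=\eps T$ now proves the claim.

Next we show that some $\phi_s$ is large. Suppose that $H(T)\ge aT$. Take a deepest path at time $T$, and let $t_i$ be the birth time of its vertex at depth $i$. As in the classical cycle lemma, choose $i$ to minimize $i-\eps t_i$. Comparison with $i=0$ gives $i\le\eps T$, so the path continues for at least $k$ more levels. Comparison with $i+m$ gives $t_{i+m}-t_i\le m/\eps\le K/2$. Thus the vertex at depth $i$ is $\lfloor t_i\rfloor$-fast, with time measured from its birth.

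The expected number of vertices born by time $s+1$ is $2e^{s+1}$. So \eqref{eq:goodT}, the strong Markov property and the claim give
\[
(\log T)^{-2}\le\sum_{s=0}^{\lfloor T\rfloor}2e^{s+1}\big(e^{2\eps T}\phi_s+3e^{-2T}\big)\:.
\]
For large $T$ it follows that there is an integer $s\in[0,T]$ with
\begin{equation}\label{eq:phi}
\phi_s\ge e^{-s-3\eps T}\:.
\end{equation}

Finally, take any tree and any subtree with at least $N_0$ vertices. By Lemma~\ref{lem:basic}(a), its size minus $\lceil\mu\rceil$ dominates a Yule process of rate $1$. Together with Lemma~\ref{lem:supply}, this shows that it contains at least $e^{s+4\eps T}$ cherries at time $s+5\eps T$, with probability $1-o(1)$ as $T\to\infty$. These cherries are disjoint. Say that one of them \emph{succeeds} if, in turn,
\begin{itemize}
\item it becomes an $\ell$-star in one time unit, through the event of Lemma~\ref{lem:basic}(c);
\item the event $\mathcal C$ holds during the next $K$ time units; and
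\item the sure tree started from the resulting $S_K$ reaches height $k$ within $T-s$ further time units.
\end{itemize}
These are private events, so different cherries succeed independently. By \eqref{eq:phi}, each succeeds with probability at least a constant times $e^{-s-3\eps T}$. Hence some cherry succeeds with probability $1-o(1)$. The total time used is $T+5\eps T+K+1\le(1+7\eps)T$.
\end{proof}

\section{Walks of odd length}\label{sec:odd}

In this section $L$ is almost surely odd. Let $J_u$ be one plus the number of neighbours of $u$ that are not leaves. Call $u$ \emph{stable} if $\int^\infty J_u/D_u\,dt<\infty$. For $L=1$, vertices whose neighbours are nearly all leaves are central to~\cite{RFT}. We need the following estimate for general odd lengths, which is proved in the appendix.

\begin{lemma}\label{lem:star}
There are constants $\alpha,C_2>0$ such that the following holds in any tree. If $J_u/D_u\le y$ at time $0$, then with probability at least $1-C_2\sqrt y$,
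\[
J_u(t)/D_u(t)\le\sqrt y\,e^{-\alpha t}\qquad\text{for all }t\ge0\:.
\]
\end{lemma}

Such vertices are easy to find.

\begin{lemma}\label{lem:nucleate}
Fix $y>0$ and a subtree with at least one edge. The probability that it has contained a vertex with $J_u/D_u\le y$ by time $t$ tends to $1$ as $t\to\infty$, uniformly over the subtree and its surroundings. Almost surely, the subtree eventually contains a stable vertex.
\end{lemma}

\begin{proof}
At each integer time, let $u$ be the parent of a deepest vertex of the subtree. Its children are leaves, so $J_u\le2$. If $D_u\ge2/y$ we are done. Otherwise, by Lemma~\ref{lem:basic}(c), there is a probability bounded away from zero that one time unit later $D_u\ge2/y$ and its children are still all leaves. This proves the first statement. The second follows from Lemma~\ref{lem:star} on letting $y\to0$.
\end{proof}

A branch at a stable vertex is close to the following autonomous process. Take a rooted tree with at least one edge, and add an edge $e_0$ above its root. Let it grow by the queries of Section~\ref{sec:transform}, with one change: a query that first takes $e_0$ at step $j\le L$ is accepted if and only if $L-j$ is odd. This is what would happen if $e_0$ led to a vertex with infinitely many leaves. We call it the \emph{ideal process}.

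\begin{lemma}\label{lem:couple}
Let $x$ be a child of $u$ that is not a leaf. Start an ideal process from the subtree of $x$, driven by the private randomness of that subtree. As long as the two agree, they separate at rate at most $\EE[L^2]\,J_u/D_u$.
\end{lemma}

\begin{proof}
Only a query that reaches $u$ in its first $L$ steps can be treated differently. Such queries with $L=j$ have rate at most $j\,\PP[L=j]$, by \eqref{eq:flow}. A different outcome requires that one of the remaining steps goes from $u$ to a non-leaf, or that the last step goes from $u$ to its parent. This has conditional probability at most $jJ_u/D_u$.
\end{proof}

Let $\bar H(t)$ be the height of the ideal process started from a cherry, and put
\[
\bar c=\operatorname{ess\,sup}\ \limsup_{t\to\infty}\bar H(t)/t\:.
\]
The next lemma shows that the part of the tree near its origin has no advantage over the ideal process.

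\begin{lemma}\label{lem:reroot}
We have $c\le\bar c$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:basic}(c), the ideal process reaches every finite rooted tree with at least one edge with positive probability. So from every initial state, its height divided by $t$ almost surely has upper limit at most $\bar c$.

Fix a vertex $u$, specified by its order of birth. Let $B_u$ be the complement of its subtree, rooted at the parent of $u$. Let $E_u$ be the event that the height of $B_u$ divided by $t$ has upper limit greater than $\bar c$.

Fix a time $s$, and suppose that $u$ has a child and $B_u$ has an edge at that time. Restart the construction at time $s$, with an edge from $u$ to a child playing the role of the initial edge. In this orientation $B_u$ is the subtree of a child of $u$, so Lemma~\ref{lem:couple} applies to it. On $E_u$ it must separate from its ideal process, almost surely. Hence, conditionally on the past at time $s$ and for every $\eta>0$,
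\[
\PP\Big[E_u\ \text{ and }\int_s^\infty J_u/D_u\,dt\le\eta\Big]\le\EE[L^2]\,\eta\:.
\]
Letting $s\to\infty$ and then $\eta\to0$ shows that almost surely $E_u$ fails for every stable vertex $u$.

By Lemmas~\ref{lem:basic}(d) and~\ref{lem:nucleate}, there are almost surely two stable vertices $u,u'$ with disjoint subtrees. Every vertex lies in $B_u$ or in $B_{u'}$, so $\limsup H(t)/t\le\bar c$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} when $L$ is odd]
We have $a<\bar c$ by Lemma~\ref{lem:reroot}. So by Lemma~\ref{lem:BC} we may take $T$ arbitrarily large with
\[
\PP[\bar H(T)\ge aT]\ge(\log T)^{-2}\:.
\]
Fix $y>0$ such that $C_2\sqrt y\le\eps/2$ and $\mu\sqrt y\le1/2$.

Take any tree and any subtree with at least $N_0$ vertices. By Lemma~\ref{lem:nucleate}, with probability $1-o(1)$ there is a first time before $\eps T$ at which the subtree contains a vertex $u$ with $J_u/D_u\le y$. Let $\mathcal G$ be the event that the conclusion of Lemma~\ref{lem:star} holds for $u$ from that time on. It fails with conditional probability at most $\eps/2$. On $\mathcal G$,
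\begin{equation}\label{eq:stable}
J_u(t)/D_u(t)\le\sqrt y\,e^{-\alpha(t-\eps T)}\qquad\text{for all }t\ge\eps T\:.
\end{equation}

A surfer launched at $u$ that only visits $u$ and its leaf children ends at one of these leaves. So while \eqref{eq:stable} holds, leaf children of $u$ turn into cherries at total rate at least $1-\mu J_u/D_u\ge1/2$. Put $m=\lceil\log^3T\rceil$. The probability that $\mathcal G$ holds but fewer than $m$ such cherries are created during $[2\eps T,3\eps T]$ is $o(1)$.

Start an ideal process from each of the first $m$ of these cherries at its creation, driven by its private randomness. The processes use disjoint sets of clocks, each from a stopping time onwards, so they are independent copies of the ideal process. (If there are fewer than $m$ cherries, add independent copies.) The probability that none of them reaches height $aT$ within time $T$ is at most
\[
\big(1-(\log T)^{-2}\big)^m=o(1)\:.
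\]
By Lemma~\ref{lem:couple} and \eqref{eq:stable}, the probability that $\mathcal G$ holds and one of them ever separates from its real subtree is at most
\[
m\,\EE[L^2]\int_{2\eps T}^\infty e^{-\alpha(t-\eps T)}\,dt=o(1)\:.
\]
So with probability at least $1-\eps/2-o(1)$, the subtree has height at least $aT$ at time $(1+3\eps)T$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

We do not know the value of $c$ for any $L$ other than $L=0$. Our bounds show that $c\to e$ as $\PP[L=0]\to1$. It would be interesting to decide whether $c\le e$ always holds, that is, whether the random recursive tree is the tallest tree in this family. One may also ask whether $c$ is a smooth function of $p$ for attachment by undirected PageRank.

The exponential moment is needed in Lemmas~\ref{lem:shield} and~\ref{lem:imitate}, whereas Section~\ref{sec:odd} uses only $\EE L^2<\infty$. We expect Theorems~\ref{thm:height} and~\ref{thm:diam} to hold without any moment assumption. For $d\ge2$ no single edge separates a subtree from its surroundings, and we have proved only the upper bound of Theorem~\ref{thm:upper}.

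\begin{thebibliography}{99}

\bibitem{RFT} L.~Addario-Berry, S.~Briend, L.~Devroye, S.~Donderwinkel, C.~Kerriou and G.~Lugosi. Random friend trees. arXiv:2403.20185.

\bibitem{BBH} S.~Banerjee, S.~Bhamidi and X.~Huang. Co-evolving dynamic networks. arXiv:2203.11877.

\bibitem{BCR} A.~Blum, T-H.~H.~Chan and M.~R.~Rwebangira. A random-surfer web-graph model. In \emph{Proc.\ ANALCO}, 2006.

\bibitem{BD} N.~Broutin and L.~Devroye. Large deviations for the weighted height of an extended class of trees. \emph{Algorithmica} 46, 2006.

\bibitem{CJ} C.~Cannings and J.~Jordan. Random walk attachment graphs. \emph{Electron.\ Commun.\ Probab.} 18, 2013.

\bibitem{CM} P.~Chebolu and P.~Melsted. PageRank and the random surfer model. In \emph{Proc.\ SODA}, 2008.

\bibitem{HKRZ} H.~Hartle, P.~L.~Krapivsky, S.~Redner and Y.~Zhang. Anomalous scaling in redirection networks. arXiv:2604.01540.

\bibitem{HHL} F.~Henning, R.~van der Hofstad and N.~Litvak. Power-law hypothesis for PageRank on undirected graphs. arXiv:2407.13730.

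\bibitem{Huber} M.~Huber. Perfect sampling using bounding chains. \emph{Ann.\ Appl.\ Probab.} 14, 2004.

\bibitem{KR} P.~L.~Krapivsky and S.~Redner. Emergent network modularity. arXiv:1706.01514.

\bibitem{Liggett} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Meh} A.~Mehrabian. Justifying the small-world phenomenon via random recursive trees. arXiv:1410.6397.

\bibitem{MW} A.~Mehrabian and N.~Wormald. It's a small world for random surfers. \emph{Algorithmica} 76(2):344--380, 2016.

\bibitem{Pittel} B.~Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5, 1994.

\bibitem{SK} J.~Saram\"aki and K.~Kaski. Scale-free networks generated by random walkers. \emph{Physica A} 341, 2004.

\end{thebibliography}

\section*{Appendix: omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:supply}]
Fix $j\ge0$ with $\PP[L=2j]>0$. Let $S$ be the subtree, and let $N(t)$, $\Lambda(t)$ and $Y(t)$ be its numbers of vertices, leaves and cherries. Every birth creates a leaf, and each leaf acquires a child at rate at most $1$. So by Lemma~\ref{lem:basic}(a), the drift of $\Lambda$ is at least $N-\mu-\Lambda$.

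A birth at a leaf creates a cherry, and each cherry is destroyed at rate at most $3$. So the drift of $Y$ is at least $\sum_xr_x-3Y$, where $x$ ranges over the leaves of $S$. Put $f(v)=\sum_x\PP_x[X_j=v]$. By \eqref{eq:flow}, $\sum_{v\in S}f(v)\ge\Lambda-j$. Counting only surfers of length $2j$ launched at leaves of $S$, reversibility and the Cauchy--Schwarz inequality give
\[
\sum_xr_x\ge\PP[L=2j]\sum_{v\in S}\frac{f(v)^2}{D_v}\ge\PP[L=2j]\,\frac{\big((\Lambda-j)^+\big)^2}{2N(t)}\:.
\]

By Lemma~\ref{lem:basic}(a), $N(t)$ is dominated by a Yule process of rate $2$, so $N(2)\le2e^4N$ with probability $1-o(1)$. The martingale parts of $\Lambda$ and $Y$ have variance $O(N)$ on $[0,2]$. By Doob's inequality, both stay below $N^{2/3}$ in absolute value with probability $1-o(1)$.

On these events, integrating the first drift bound gives $\Lambda(t)\ge(1-e^{-t})N-o(N)$. In particular $\Lambda-j\ge N/2$ throughout $[1,2]$. On this interval the drift of $Y$ is therefore at least $\PP[L=2j]\,N/(16e^4)-3Y$. Integrating once more gives $Y(2)\ge\kappa_1N$ for a constant $\kappa_1>0$.
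\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Write $J=J_u$ and $D=D_u$, with initial values $J_0$ and $D_0$. Since $J_0\ge1$, we have $1/D_0\le y$. We may assume that $y$ is smaller than any fixed constant, by increasing $C_2$.

We first show that $J$ grows at an exponential rate less than $1$. The \emph{branch} of a neighbour $x$ of $u$ is its component after deleting $u$. Let $b_x$ be the number of vertices in this branch at even distance from $u$, so that $b_x=0$ exactly when $x$ is a leaf. Since $L$ is odd, the numbers $b_x$ change only through surfers launched at even distance from $u$. Each such surfer increases one of them by $1$.

Suppose that $b_x\ge1$. Let $e_x$ be the rate of surfers that are launched at these $b_x$ vertices and visit $u$. By \eqref{eq:flow} we have $e_x\le\mu$. Each step from $x$ avoids $u$ with probability at least $1/2$, so also $e_x\le(1-\kappa)b_x$.

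Fix integers $q\ge2/\kappa$ and $M\ge4\mu$, and choose $\alpha>0$ with $\alpha qM^{q-1}\le1/2$. Define
\[
f(b)=b-\alpha b^q\quad(0\le b\le M)\:,\qquad f(b)=f(M)\quad(b>M)\:.
\]
The increments of $f$ lie in $[0,1]$, and $f(b)\ge b/2$ for $b\le M$. Put $\Psi=2+\sum_xf(b_x)$, so that $J/2\le\Psi\le MJ$. Surfers launched at $u$ contribute at most $1$ to the drift of $\Psi$. Surfers launched in the branch of $x$ contribute at most
\[
e_x+(b_x-e_x)\big(f(b_x+1)-f(b_x)\big)\:.
\]
If $b_x\ge M$, this is at most $\mu\le f(b_x)/2$. If $1\le b_x<M$, it is at most
\[
b_x-\kappa b_x\cdot\alpha qb_x^{q-1}\le b_x-2\alpha b_x^q\le(1-\alpha)f(b_x)\:.
\]
Since $\alpha\le1/2$, the drift of $\Psi$ is at most $(1-\alpha)\Psi$. So $e^{-(1-\alpha)t}\Psi$ is a nonnegative supermartingale. By the maximal inequality and $J_0\le yD_0$, with probability at least $1-4M\sqrt y$,
\begin{equation}\label{eq:Jbound}
J(t)\le\tfrac12\sqrt y\,D_0\,e^{(1-\alpha)t}\qquad\text{for all }t\ge0\:.
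\end{equation}

We now show that $D$ grows at rate $1$. A surfer launched at a leaf neighbour of $u$ ends at $u$, unless at some step it moves from $u$ to a non-leaf. Hence $D-(1+\mu)J\le r_u\le D$. Write
\[
e^{-t}D(t)=D_0+Z(t)-\int_0^te^{-s}\big(D(s)-r_u(s)\big)\,ds\:,
\]
where $Z$ is a martingale. As $\EE D(s)\le D_0e^s$, we have
\[
\EE Z(t)^2=\EE\int_0^te^{-2s}r_u(s)\,ds\le D_0\:.
\]
So $\sup_t|Z(t)|\le D_0/4$, except with probability $16/D_0\le16y$. On the event \eqref{eq:Jbound}, the integral in the formula for $e^{-t}D(t)$ is at most $(1+\mu)\sqrt y\,D_0/(2\alpha)$, which is at most $D_0/4$ for small $y$. On both events $D(t)\ge D_0e^t/2$ for all $t$. Together with \eqref{eq:Jbound}, this proves the lemma.
\end{proof}

\end{document}
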